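\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\PROB}{{\mathbb P}}
\newcommand{\EXP}{{\mathbb E}}
\newcommand{\IND}{{\mathbb I}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\po}{\mathrm{Po}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\vertk}{\stackrel{\mathcal D}{\longrightarrow}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{A short proof of the limit law for the maximum probability
nearest neighbor ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n$ independent points in $\R^d$ with a common density $f$, and let
$P_n$ be the largest probability content of their nearest neighbor balls.
Gy\"orfi, Henze and Walk showed, under two conditions on $f$, that the number
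of balls with content above $(y+\ln n)/n$ is asymptotically Poisson, so that
$nP_n-\ln n$ has a Gumbel limit. We give a short proof of this theorem. The
large balls are thinned to a disjoint family, and the factorial moments of its
size are then obtained by dominated convergence. The proof works for every
density, which confirms a conjecture of the same authors.
\end{abstract}

\section{Introduction}

Suppose that $X_1,X_2,\ldots$ are independent random points in $\R^d$ whose
common distribution $\mu$ has a density $f$. We write $\lambda$ for Lebesgue
measure, $\|\cdot\|$ for the Euclidean norm, and
$S(x,r):=\{u\in\R^d:\|u-x\|\le r\}$. Among the first $n$ points, the nearest
neighbor of $X_i$ lies at distance
\[
R_{i,n}:=\min_{j\le n,\,j\ne i}\|X_i-X_j\|,
\]
and $S(X_i,R_{i,n})$ is called the nearest neighbor ball of $X_i$. Our subject
is the behavior, for large $n$, of
\[
P_n:=\max_{1\le i\le n}\mu\bigl(S(X_i,R_{i,n})\bigr).
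\]

Gy\"orfi, Henze and Walk \cite{GHW} proved a Poisson limit theorem for the
number of nearest neighbor balls of large probability, and they deduced that
the distribution function of $nP_n-\ln n$ converges to
\[
G(y):=\exp(-\ex^{-y}),\quad y\in\R.
\]
They assumed an overlap condition and a doubling condition on $\mu$. Following
Henze \cite{Hen}, who had treated weighted nearest neighbor distances, they
used the method of moments. Most of their work goes into $k$-tuples of
overlapping balls. These are split into connected clusters, and the probability
of a cluster is bounded by an induction that rests on a lemma about graphs and
on the cone covering lemma.

Later proofs use Stein's method. Otto \cite{Otto}, for Poisson sample size, and
Bobrowski, Schulte and Yogeshwaran \cite{BSY}, also for fixed sample size,
apply general approximation theorems for point processes that are based on Palm
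couplings. Chenavier, Henze and Otto \cite{CHO} give a shorter argument for
densities on $[0,1]^d$ that are bounded and bounded away from zero. They cut
the cube into small cells and apply a Chen--Stein bound to the maxima over the
cells. These three papers also treat $k$th nearest neighbors and provide error
bounds, which we do not attempt here.

Section \ref{sec2} states the limit theorem of \cite{GHW} with both conditions
removed. Section \ref{sec3} contains the proof, which needs nothing beyond
elementary probability and the Lebesgue differentiation theorem. In Section
\ref{sec4} we explain why the two conditions can be dropped.

The point of the proof is that clusters of overlapping balls never have to be
analyzed. If overlaps are removed before the moments are computed, then the
upper bound on the moments is immediate, and the lower bound takes one union
bound.

\section{The maximum nearest neighbor ball}
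\label{sec2}

For fixed $y\in\R$, put
\[
y_n:=\frac{y+\ln n}{n},\qquad
C_n:=\sum_{i=1}^n\IND\bigl\{\mu\bigl(S(X_i,R_{i,n})\bigr)>y_n\bigr\},
\]
where $\IND\{\cdot\}$ is the indicator of an event. The symbol $\vertk$ means
convergence in distribution, $\po(\nu)$ is the Poisson law with mean $\nu$, and
$\supp(\mu)$ is the support of $\mu$.

The main theorem of \cite{GHW} (Theorem 2 of the preprint, Theorem 2.2 of the
journal version) asserts (\ref{poiss}) and (\ref{gumbel}) below under the
following hypothesis. For some constants $\beta\in(0,1)$, $c_{max}<\infty$ and
$\delta>0$, the inequalities
\begin{align}
\mu\bigl(S(x,r)\cap S(z,s)\bigr)&\le\beta\,\mu\bigl(S(z,s)\bigr),\label{INT}\\
\mu\bigl(S(z,2s)\bigr)&\le c_{max}\,\mu\bigl(S(z,s)\bigr)\label{L}
\end{align}
hold whenever $x,z\in\supp(\mu)$, $0<r,s\le\|x-z\|$ and
$\mu(S(x,r))=\mu(S(z,s))\le\delta$. Remark 1 of that preprint conjectures that
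no such hypothesis is needed. We prove the theorem in this stronger form.

\begin{theorem}
\label{main}
For every $d\ge1$, every density $f$ on $\R^d$ and every $y\in\R$,
\begin{equation}
\label{poiss}
C_n\vertk\po(\ex^{-y})\quad\text{as }n\to\infty.
\end{equation}
In particular,
\begin{equation}
\label{gumbel}
\lim_{n\to\infty}\PROB(nP_n-\ln n\le y)=G(y).
\end{equation}
\end{theorem}

\begin{remark}
Several ingredients of the proof are borrowed. The balls of probability $y_n$,
and the computation of factorial moments by conditioning on $k$ centers, come
from \cite{GHW}. The half-ball estimate in Lemma \ref{local} is used in
\cite{GHW} and \cite{CHO} for densities that are bounded above and below. In
\cite{CHO}, pairs of balls are also ordered by radius, and $C_n$ is also
replaced by a smaller count, namely the number of cells containing an
exceedance. Our thinning rule is of the kind used in Mat\'ern's second hard-core
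model \cite{Mat}. Devroye, Gy\"orfi, Lugosi and Walk \cite{DGLW} used Lebesgue
points to obtain distribution-free limits for the measure of a Voronoi cell.
What we believe to be new is the use of thinning to reduce all moments to
pointwise limits, together with the resulting validity of the theorem for all
$f$.
\end{remark}

\section{Proofs}
\label{sec3}

Write $w^{(k)}:=w(w-1)\cdots(w-k+1)$, with $w^{(0)}:=1$. The following
criterion is classical (see, e.g., \cite{JLR}, Section 6.1), and we recall its
proof for completeness.

\begin{proposition}
\label{moments}
Let $\nu>0$, and let $W_n$ be random variables with values in
$\{0,1,2,\ldots\}$ such that $\EXP[W_n^{(k)}]\to\nu^k$ for each $k\ge1$. Then
$W_n\vertk\po(\nu)$.
\end{proposition}

\noindent{\bf Proof.}
By the Bonferroni inequalities, the sum
\[
\sum_{j=0}^{J}(-1)^j\,\frac{\EXP[W_n^{(m+j)}]}{m!\,j!}
\]
is at least $\PROB(W_n=m)$ for even $J$ and at most $\PROB(W_n=m)$ for odd $J$.
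Letting $n\to\infty$ and then $J\to\infty$ gives
$\PROB(W_n=m)\to\ex^{-\nu}\nu^m/m!$.
\qed

From now on $y$ is fixed, and $n$ is so large that $0<y_n<1$. Spheres are
$\mu$-null, so $\mu(S(x,r))$ is continuous in $(x,r)$. We may therefore define
\[
r_n(x):=\max\{r\ge0:\mu(S(x,r))\le y_n\},\qquad B_n(x):=S(x,r_n(x)),
\]
and for every $x\in\R^d$ we have
\begin{equation}
\label{ball}
\mu(B_n(x))=y_n,\qquad \mu(S(x,r))>y_n\iff r>r_n(x).
\end{equation}
The equivalence also shows that $r_n$ is measurable.

\begin{lemma}
\label{local}
For $\mu$-almost every $x$, we have $r_n(x)\to0$, and there is an $n_0(x)$ such
that, for $n\ge n_0(x)$,
\begin{align}
\mu\bigl(S(x,2r_n(x))\bigr)&\le 2^{d+1}y_n,\label{double}\\
\mu\bigl(B_n(z)\setminus B_n(x)\bigr)&\ge y_n/3
\quad\text{for all $z$ with }x\notin B_n(z).\label{half}
\end{align}
\end{lemma}

\noindent{\bf Proof.}
The Lebesgue differentiation theorem (\cite{Rud}, Theorem 7.7) says that
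\[
\int_{S(x,r)}|f(u)-f(x)|\,\mathrm{d}u=\mathrm{o}(r^d)\quad\text{as }r\to0
\]
for $\lambda$-almost every $x$. Hence $\mu$-almost every $x$ has this property
and satisfies $0<f(x)<\infty$. Fix such an $x$. Every ball around $x$ has
positive probability, so $r_n(x)\to0$. Consequently,
\[
\mu(D)=f(x)\lambda(D)+\mathrm{o}\bigl(r_n(x)^d\bigr)
\]
uniformly over Borel sets $D\subset S(x,2r_n(x))$. The choice $D=B_n(x)$ gives
$y_n\sim f(x)\lambda(B_n(x))$. It follows that $S(x,2r_n(x))$ has probability
$(2^d+\mathrm{o}(1))y_n$, which proves (\ref{double}). It also follows that
each half of $B_n(x)$ cut off by a hyperplane through $x$ has probability
$(1/2+\mathrm{o}(1))y_n$, uniformly in the hyperplane.

If $x\notin B_n(z)$, then the convex set $B_n(z)$ misses such a half. Since
$B_n(x)$ and $B_n(z)$ have equal probability,
\[
\mu\bigl(B_n(z)\setminus B_n(x)\bigr)=\mu\bigl(B_n(x)\setminus B_n(z)\bigr)
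\ge(1/2+\mathrm{o}(1))\,y_n
\]
uniformly over these $z$, which proves (\ref{half}).
\qed

\noindent{\bf Proof of Theorem \ref{main}.}
Since $ny_n^2\to0$, for fixed $a>0$ and $b\ge 0$ we have
\begin{equation}
\label{limit}
\lim_{n\to\infty}n^a(1-ay_n)^{n-b}=\ex^{-ay}.
\end{equation}
Call an index $i\le n$ \emph{isolated} if $B_n(X_i)$ contains no $X_j$ with
$j\le n$, $j\ne i$. By (\ref{ball}), $C_n$ is the number of isolated indices,
and so
\begin{equation}
\label{mean}
\EXP[C_n]=n(1-y_n)^{n-1}\to\ex^{-y}.
\end{equation}
Say that an index $j\ne i$ \emph{blocks} $i$ if
\[
j\text{ is isolated},\qquad r_n(X_j)\le r_n(X_i),\qquad
B_n(X_j)\cap B_n(X_i)\ne\emptyset.
\]
An isolated index is \emph{retained} if no index blocks it. Let $W_n$ be the
number of retained indices. If the balls of two isolated indices meet, then one
of these indices blocks the other. Thus the balls of the retained indices are
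pairwise disjoint.

Fix $k\ge1$, let $n$ be so large that $n>k$ and $(k+1)y_n<1$, and put
\[
g_n(x_1,\ldots,x_k):=
\PROB(1,\ldots,k\text{ are retained}\mid X_1=x_1,\ldots,X_k=x_k).
\]
Here and below, conditioning means that we fix the named points and integrate
over the others. By symmetry,
\begin{equation}
\label{fact}
\EXP[W_n^{(k)}]=n^{(k)}\,\EXP[g_n(X_1,\ldots,X_k)].
\end{equation}
Let $U:=B_n(x_1)\cup\dots\cup B_n(x_k)$, and let $A$ be the event that none of
$X_{k+1},\ldots,X_n$ falls into $U$. The indices $1,\ldots,k$ can all be
retained only if their balls are disjoint, so that $\mu(U)=ky_n$, and $A$
occurs. Therefore
\begin{equation}
\label{upper}
g_n(x_1,\ldots,x_k)\le(1-ky_n)^{n-k}\quad\text{for all }x_1,\ldots,x_k.
\end{equation}

We show that this bound is asymptotically attained almost everywhere. Fix
distinct points $x_1,\ldots,x_k$ at which the conclusion of Lemma \ref{local}
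holds; almost surely, $X_1,\ldots,X_k$ are such points. Take $n$ so large that
(\ref{double}) and (\ref{half}) hold at each $x_i$ and that the balls
$S(x_i,3r_n(x_i))$ are pairwise disjoint. Condition on
$X_1=x_1,\ldots,X_k=x_k$. Then $A$ has probability $(1-ky_n)^{n-k}$. On $A$,
the indices $1,\ldots,k$ are isolated and do not block each other. So they are
all retained, unless some $j>k$ blocks some $i\le k$.

Fix such a pair $i,j$. For $j$ to block $i$, the point $X_j$ must lie in
\[
Z_i:=\{z:\ x_i\notin B_n(z),\ r_n(z)\le r_n(x_i),\
B_n(z)\cap B_n(x_i)\ne\emptyset\}.
\]
The triangle inequality gives $Z_i\subset S(x_i,2r_n(x_i))$, whence
$\mu(Z_i)\le2^{d+1}y_n$ by (\ref{double}). For $z\in Z_i$ it also gives
$B_n(z)\subset S(x_i,3r_n(x_i))$. Hence $B_n(z)$ misses each $B_n(x_\ell)$ with
$\ell\ne i$, and (\ref{half}) yields
\[
\mu\bigl(U\cup B_n(z)\bigr)=ky_n+\mu\bigl(B_n(z)\setminus B_n(x_i)\bigr)
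\ge\bigl(k+\tfrac13\bigr)y_n.
\]
If $X_j=z$, $j$ is isolated and $A$ occurs, then the remaining $n-k-1$ points
all avoid $U\cup B_n(z)$. Integrating over $z\in Z_i$ and summing over the at
most $kn$ pairs $i,j$, we obtain
\begin{align*}
0\le(1-ky_n)^{n-k}-g_n(x_1,\ldots,x_k)
&\le kn\,2^{d+1}y_n\Bigl(1-\bigl(k+\tfrac13\bigr)y_n\Bigr)^{n-k-1}\\
&=\mathrm{O}\bigl(n^{-k-1/3}\ln n\bigr),
\end{align*}
where the last step is (\ref{limit}) with $a=k+1/3$.

By (\ref{limit}) with $a=k$, it follows that
$n^kg_n(X_1,\ldots,X_k)\to\ex^{-ky}$ almost surely. By (\ref{upper}) and
(\ref{limit}), these random variables are bounded by a constant. Dominated
convergence and (\ref{fact}) now give
\[
\lim_{n\to\infty}\EXP[W_n^{(k)}]=\ex^{-ky},\quad k\ge1,
\]
so $W_n\vertk\po(\ex^{-y})$ by Proposition \ref{moments}. Finally, $C_n-W_n$ is
a non-negative integer, and the case $k=1$ together with (\ref{mean}) shows
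that
\[
\PROB(C_n\ne W_n)\le\EXP[C_n]-\EXP[W_n]\to0.
\]
This proves (\ref{poiss}). Since $\{nP_n-\ln n\le y\}=\{C_n=0\}$, it also
proves (\ref{gumbel}).
\qed

\section{Discussion on conditions (\ref{INT}) and (\ref{L})}
\label{sec4}

To compute the moments of $C_n$ itself, one has to integrate over $k$-tuples of
overlapping balls. Such tuples are rare, but the integrand can be large on
them. In \cite{GHW}, conditions (\ref{INT}) and (\ref{L}) supply the uniform
estimates that control this integral. For $W_n$ the integrand vanishes on these
tuples, and (\ref{upper}) holds whatever the density. Geometric estimates are
then needed only at almost every fixed point, from an index $n_0(x)$ on, and in
this weak form every density satisfies them.

If one assumes (\ref{INT}) and (\ref{L}), even Lemma \ref{local} can be
omitted. Take distinct $x_1,\ldots,x_k$ in $\supp(\mu)$, so that
$r_n(x_i)\to0$, and let $y_n\le\delta$. On $A$ we have
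$X_j\in\supp(\mu)\setminus U$ almost surely, so $Z_i$ may be replaced by its
intersection with this set. For each remaining $z$, the balls $B_n(x_i)$ and
$B_n(z)$ satisfy the premises of (\ref{INT}) and (\ref{L}), in either order.
This gives
\[
\mu(Z_i)\le c_{max}\,y_n,\qquad
\mu\bigl(B_n(z)\setminus B_n(x_i)\bigr)\ge(1-\beta)y_n,
\]
and the proof goes through with $c_{max}$ and $1-\beta$ in place of $2^{d+1}$
and $1/3$.

The conditions do exclude familiar distributions. Let $d=1$ and
$f(t)=\ex^{-t}$ for $t>0$. Take $z=2s$ and $x=0$, and choose $r$ so that
$\mu(S(x,r))=\mu(S(z,s))$. As $s\to\infty$, we have $r\to0$ and
\[
\mu\bigl(S(z,s)\bigr)\le\ex^{-s}\to0,\qquad
\mu\bigl(S(z,2s)\bigr)=1-\ex^{-4s}\to1.
\]
Thus (\ref{L}) fails for the exponential distribution, to which Theorem
\ref{main} nevertheless applies.

\end{document}
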